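# A Short Proof That Uncoupled No-Regret Learning Dynamics Reach Extensive-Form Correlated Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina, Celli, Marchesi and Gatti proved that every extensive-form game with perfect recall admits uncoupled no-regret dynamics with polynomial-time iterations and two guarantees. The empirical frequency of play is an $O(1/\sqrt T)$-approximate extensive-form correlated equilibrium (EFCE) with high probability, and it approaches the set of EFCEs almost surely. We give a short, elementary proof of this theorem. The proof treats a mixture of deviations as a random agent instead of a linear map. Because that agent never looks ahead, a few lines produce a strategy on which it gains nothing in expectation. Exponential weights and one martingale complete the argument. The running time per iteration is that of the original theorem, and the error bound is smaller.

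## 1 Introduction

In a Nash equilibrium, players randomize independently. In a *correlated equilibrium* [3], they act on private recommendations from a mediator. One attraction of the second notion is that players can reach it on their own. If every player of a repeated normal-form game keeps their internal regret small, the empirical frequency of play approaches the set of correlated equilibria [13, 15]. These dynamics are *uncoupled*: nobody needs to know anyone else's payoffs.

*Extensive-form correlated equilibrium* (EFCE) [23] adapts the notion to sequential games. The mediator recommends one move at a time and stops advising a player who disobeys. Farina, Celli, Marchesi and Gatti [10] showed that uncoupled dynamics reach EFCE as well. Consider an $n$-player game with perfect recall, $|\mathcal H|$ nodes and payoff range $D$. Their main theorem states that after $T$ rounds, with probability at least $1-\delta$, the empirical frequency of play is an $\epsilon$-EFCE with

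$$
\epsilon=D\,\frac{2|\mathcal H|+\sqrt{8\log(n/\delta)}}{\sqrt T}.\tag{1}
$$

Almost sure convergence follows. An iteration takes quadratic time, plus the computation of one stationary distribution per information set.

Their proof first encodes deviations as matrices. It then assembles a regret minimizer for the convex hull of these matrices from counterfactual regret minimizers and a regret circuit. Its longest part constructs fixed points of the matrices by extending partial fixed points. The reduction of Gordon et al. [14] gives a guarantee for mixed strategies, and a further argument transfers it to the strategies actually played. *How much of this construction does the theorem need?*

We show that two short lemmas and one potential calculation suffice. The savings come from two observations.

- **A deviating agent never looks ahead.** Whether the agent arrives at an information set does not depend on the recommendation waiting there. The table of probabilities "told $a$, plays $b$" therefore has equal row sums, and the agent reproduces its stationary distribution. This replaces the matrix encoding and the fixed-point analysis (Lemma 4.2).
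- **Agents can be scored on the strategies actually played.** The regret against all agents is then bounded by a deterministic term plus one scalar martingale. No transfer from mixed strategies is needed, and no union bound over deviations (Theorem 4.3).

We obtain the theorem with the same running time, and with $2\sqrt{|\mathcal H|}+\sqrt{2\log(n/\delta)}$ as the numerator in (1). The only outside results used are the textbook facts in Section 2.1.

**Related Work.** Earlier dynamics for EFCE appear in [7, 24]. Besides [10], we know of three routes to a $1/\sqrt T$ rate.

Morrill et al. [19] and Song et al. [21] decompose the regret into counterfactual regrets, and run a regret minimizer with time selection at each information set. We need neither the decomposition nor the local minimizers.

A second route minimizes regret against all linear deviations [12]. Its shortest form is the response-based algorithm of Anagnostides et al. [1]. That algorithm solves a zero-sum game over the strategy polytope in every round, and uses the John ellipsoid to make the regret linear in the dimension. To derive the theorem from it, one must still add the matrix encoding and the sampling argument, and the quadratic running time does not follow. We use no polytope, minimax theorem or convex optimization.

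The closest work is that of Bai et al. [5], who run exponential weights over the deviation matrices. The choice of weights and the recursion in Lemma 4.1 are theirs (see also [11]). So is the square-root dependence on the size of the game, which they prove for mixed strategies. They keep the matrix framework and cite [10] for the computation of fixed points, so their route contains the longest part of the original proof.

Other ingredients are also inherited. Pairing a learner over deviations with a strategy that its current deviation cannot improve is the scheme of [6, 14, 22]. Stationary distributions were used to neutralize deviations by Hart and Schmeidler [16], and for EFCE by Huang and von Stengel [18]. The matrix in Lemma 4.2 turns out to be the transpose of the one in the Extend routine of [10]. Realized regrets and the potential calculation are standard [8, 15]. Our contribution is the probabilistic proof of Lemma 4.2 and the direct path from it to the theorem. Faster rates for mixed strategies in self-play are known, with longer analyses [2, 20].

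## 2 Preliminaries

### 2.1 Notation and Algorithmic Conventions

Logarithms are natural. Running times count arithmetic operations, and an exponential or square root counts as one operation. We use the following facts.

- **Stationary distributions.** Every nonnegative $s\times s$ matrix $P$ whose rows sum to $1$ has a probability vector $p$ with $pP=p$. One can be found in polynomial time. As in [10], $\mathsf{FP}(s)$ denotes the cost.
- **Power means.** For a bounded random variable $Y$, the quantity $\frac1\eta\log\mathbb E\,e^{\eta Y}$ is nondecreasing in $\eta>0$.
- **Hoeffding's lemma** [17]. If $|Y|\le D$ and $\eta>0$, then $\frac1\eta\log\mathbb E\,e^{\eta Y}\le\mathbb E\,Y+\eta D^2/2$.
- **Azuma's inequality** [4]. If $X_1,\dots,X_T$ are martingale differences with $|X_t|\le D$, then $\sum_tX_t\le D\sqrt{2T\log(1/\delta)}$ with probability at least $1-\delta$.

### 2.2 Extensive-Form Games

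Fix a finite $n$-player game with perfect recall, possibly with chance moves, and let $\mathcal H$ be its set of nodes. We describe one player and omit the player's index where possible. Players who never move can be ignored.

**Sequences.** Let $A(k)$ be the set of actions at the player's information set $k$. A *sequence* is either a pair $kb$ with $b\in A(k)$, called a sequence *at* $k$, or the empty sequence $\varnothing$. Let $\Sigma$ be the set of sequences and put $m=|\Sigma|$. Distinct nonempty sequences label distinct edges of the game tree, so $m\le|\mathcal H|$.

By perfect recall, all paths to $k$ contain the same moves of the player. We write $\bar k$ for the last of these, with $\bar k=\varnothing$ if there is none. We write $j\prec k$ if one of them is made at $j$. This orders the information sets as a forest. Put $\Sigma_j=\{kb:k\succeq j\}$.

**Strategies.** We identify a *deterministic strategy* with the set of sequences it plays. This is a set $\pi\subseteq\Sigma$ that contains $\varnothing$ and satisfies, for every $k$,

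$$
\pi\text{ has exactly one sequence at }k\text{ if }\bar k\in\pi,\text{ and none otherwise.}\tag{2}
$$

A *continuation at $j$* is a set $y\subseteq\Sigma_j$ that has exactly one sequence at $j$ and satisfies (2) at every $k\succ j$. Let $\Pi_j$ be the set of continuations at $j$.

Choosing an action $a_k$ at every $k$ determines a deterministic strategy: $kb\in\pi$ if and only if $\bar k\in\pi$ and $a_k=b$. A *behavioral strategy* $p$ consists of a distribution $p_k$ on each $A(k)$. We write $\pi\sim p$ when the actions $a_k\sim p_k$ are drawn independently. The probabilities $x[\tau]=\mathbb P(\tau\in\pi)$ then satisfy

$$
x[\varnothing]=1,\qquad x[kb]=x[\bar k]\,p_k(b).
$$

**Utilities.** Let $u^{(i)}(\pi^{(i)},\pi^{(-i)})$ be Player $i$'s payoff under a profile of deterministic strategies, averaged over chance. With $\pi^{(-i)}$ fixed, it has the form

$$
\ell(\pi^{(i)})=\sum_{\tau\in\pi^{(i)}}\ell[\tau].
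$$

Here $\ell[\tau]$ sums payoff times chance probability over the leaves that $\pi^{(-i)}$ allows and at which Player $i$'s last sequence is $\tau$. One traversal of the tree computes this vector. We write $\ell(S)=\sum_{\tau\in S}\ell[\tau]$ for every $S\subseteq\Sigma$.

### 2.3 Extensive-Form Correlated Equilibrium

A *trigger agent* is a pair $\phi=(\sigma,y)$, consisting of a trigger $\sigma=ja$ and a continuation $y\in\Pi_j$. The agent obeys the mediator until it is told to play $a$ at $j$, and plays $y$ from there on. It thus turns a recommended strategy $\pi$ into

$$
\phi(\pi)=\begin{cases}(\pi\setminus\Sigma_j)\cup y&\text{if }\sigma\in\pi,\\ \pi&\text{otherwise.}\end{cases}\tag{3}
$$

This set again satisfies (2), because $\sigma\in\pi$ implies $\bar j\in\pi$. Let $\Psi$ be the set of the player's trigger agents. Since $s\le e^{s/2}$ for all $s$ and $\sum_k|A(k)|<m$,

$$
|\Psi|\le m\prod_k|A(k)|\le e^m.\tag{4}
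$$

We use the same notion of approximate equilibrium as [10].

**Definition 2.1.** A distribution $\mu$ over profiles of deterministic strategies is an *$\epsilon$-EFCE* if, for every player $i$ and every trigger agent $\phi$ of that player,

$$
\mathbb E_\mu\Big[u^{(i)}\big(\phi(\pi^{(i)}),\pi^{(-i)}\big)-u^{(i)}\big(\pi^{(i)},\pi^{(-i)}\big)\Big]\le\epsilon.\tag{5}
$$

An *EFCE* is a $0$-EFCE.

## 3 Trigger Regret and Its Relationship with EFCE

In round $t$, the player draws a deterministic strategy $\pi^t$ and then observes a utility vector $\ell^t$. This vector may depend arbitrarily on earlier rounds, but given those rounds it is independent of $\pi^t$. Its *range* is the maximum of $\ell^t(\pi)-\ell^t(\pi')$ over deterministic strategies $\pi,\pi'$.

**Definition 3.1.** The *gain* of agent $\phi$ in round $t$ and its *total gain* after $T$ rounds are

$$
g^t(\phi)=\ell^t(\phi(\pi^t))-\ell^t(\pi^t),\qquad R^T(\phi)=\sum_{t=1}^Tg^t(\phi).
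$$

The player's *trigger regret* is $\max_{\phi\in\Psi}R^T(\phi)$.

In the repeated game, Player $i$ observes the vector of $u^{(i)}(\,\cdot\,,\pi^{(-i),t})$. The *empirical frequency of play* $\mu^T$ is the distribution of the profile played in a uniformly random round among the first $T$.

**Proposition 3.2.** *If every player's trigger regret is at most $\epsilon T$, then $\mu^T$ is an $\epsilon$-EFCE.*

*Proof.* For $\mu=\mu^T$, the left side of (5) is $R^T(\phi)/T$. ∎

## 4 An Efficient No-Trigger-Regret Algorithm

### 4.1 Overview

It remains to give a single player an efficient algorithm with trigger regret $O(\sqrt T)$. In round $t$, the player forms the distribution

$$
w^t(\phi)\ \propto\ \exp\big(\eta_tR^{t-1}(\phi)\big)
$$

on $\Psi$, where $\eta_t>0$ is a step size. The player then randomizes so that an agent drawn from $w^t$ has expected gain zero, whatever the utilities are.

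Although $\Psi$ can be exponentially large, we need only the *marginals* of a distribution on it:

$$
W[\sigma,\tau]=\mathbb P(\text{the trigger is }\sigma\text{ and the continuation contains }\tau).
$$

Section 4.2 computes the marginals of $w^t$. Section 4.3 turns them into a strategy, and Section 4.4 bounds the regret.

### 4.2 Exponential Weights over Trigger Agents

The player stores one table $G$, initially zero. After round $t$, for every $ja\in\pi^t$ and every $kb\in\Sigma_j$, the player sets

$$
G[ja,kb]\ \gets\ G[ja,kb]+\ell^t[kb]-\mathbf 1_{\{k=j\}}\,\ell^t(\pi^t\cap\Sigma_j).\tag{6}
$$

This takes $O(m^2)$ time. By (3), agent $(ja,y)$ gains $\ell^t(y)-\ell^t(\pi^t\cap\Sigma_j)$ if $ja\in\pi^t$, and nothing otherwise. Since $y$ has exactly one sequence at $j$, the total gain of $(\sigma,y)$ always equals $\sum_{\tau\in y}G[\sigma,\tau]$.

**Lemma 4.1.** *The marginals of $w^t$ can be computed from $G$ in $O(m^2)$ time.*

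*Proof.* The unnormalized weight of $(\sigma,y)$ is $\prod_{\tau\in y}e^{\eta_tG[\sigma,\tau]}$. For each trigger $\sigma=ja$, compute bottom-up over $k\succeq j$

$$
Z_\sigma(kb)=e^{\eta_tG[\sigma,kb]}\prod_{h:\ \bar h=kb}Z_\sigma(h),\qquad Z_\sigma(k)=\sum_{b\in A(k)}Z_\sigma(kb).
$$

A continuation at $k$ consists of a sequence $kb$ and one continuation at each information set $h$ with $\bar h=kb$. By induction, $Z_\sigma(k)$ is the total weight of $\Pi_k$, and $Z_\sigma(kb)$ is the weight of the members that contain $kb$. The total weight of $\Psi$ is therefore $Z=\sum_{ja}Z_{ja}(j)$, and

$$
W[\sigma,jb]=\frac{Z_\sigma(jb)}{Z},\qquad W[\sigma,kb]=W[\sigma,\bar k]\,\frac{Z_\sigma(kb)}{Z_\sigma(k)}\quad(k\succ j).
$$

The second formula holds because, once $\bar k\in y$, the part of $y$ in $\Sigma_k$ ranges freely over $\Pi_k$ and contributes its own factor to the weight. All other marginals are zero. Each trigger costs $O(m)$ operations. ∎

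### 4.3 Computing the Next Strategy

The next lemma is the main step. It gives a strategy under which the player and the random agent play each sequence equally often.

**Lemma 4.2.** *For every random trigger agent $\phi$ there is a behavioral strategy $p$ such that, if $\pi\sim p$ is independent of $\phi$, then*

$$
\mathbb P\big(\tau\in\phi(\pi)\big)=\mathbb P(\tau\in\pi)\qquad\text{for all }\tau\in\Sigma.\tag{7}
$$

*It can be computed from the marginals of $\phi$ in time $O\big(m^2+\sum_k\mathsf{FP}(|A(k)|)\big)$.*

*Proof.* By (3), the agent never looks ahead: whether $kb\in\phi(\pi)$ depends only on $\phi$ and on the actions $a_j$ with $j\preceq k$. We may therefore choose the distributions $p_k$ top-down. Write $x[\tau]=\mathbb P(\tau\in\pi)$. Equation (7) is trivial for $\tau=\varnothing$.

Suppose that $p_j$ has been chosen for all $j\prec k$, and that (7) holds for $\tau=\bar k$. These choices determine the numbers

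$$
M[a,b]=\mathbb P\big(kb\in\phi(\pi)\text{ when }a_k\text{ is set to }a\big),\qquad a,b\in A(k).
$$

The set $\phi(\pi)$ satisfies (2), and the event $\bar k\in\phi(\pi)$ does not involve $a_k$. Hence every row of $M$ sums to $\mathbb P(\bar k\in\phi(\pi))=x[\bar k]$. Let $p_k$ be a stationary distribution of $M/x[\bar k]$, or any distribution if $x[\bar k]=0$. Then

$$
\mathbb P\big(kb\in\phi(\pi)\big)=\sum_ap_k(a)M[a,b]=x[\bar k]\,p_k(b)=x[kb],
$$

which is (7) for the sequences at $k$.

It remains to compute $M$. An agent that is told $a$ plays $b\ne a$ exactly when its trigger lies in $\pi$ and its continuation contains $kb$. That trigger is either $ka$ or a sequence at an ancestor of $k$. By independence,

$$
M[a,b]=x[\bar k]\,W[ka,kb]+\sum_{j\prec k}\ \sum_{c\in A(j)}x[jc]\,W[jc,kb]\qquad(a\ne b).
$$

The row sums give the diagonal. The double sum does not depend on $a$, so $M$ costs $O(m|A(k)|)$ operations. Summing over $k$ gives the stated time. ∎

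**Example.** A player first chooses between actions 1 and 2. After action 2, the player chooses between 3 and 4. Let $\phi$ be $(1,\{2,3\})$, $(2,\{1\})$ or $(3,\{4\})$, with probabilities $\frac12,\frac14,\frac14$. At the first information set, $M[1,2]=\frac12$ and $M[2,1]=\frac14$, so the player uses $(\frac13,\frac23)$. At the second, $M[3,4]=\frac23\cdot\frac14$ and $M[4,3]=\frac13\cdot\frac12$, so the player uses $(\frac12,\frac12)$. Both the player and the agent then play each of 1, 3 and 4 with probability $\frac13$.

### 4.4 The Complete Algorithm

Let $D>0$ bound the range of all utility vectors, and put $\eta_t=\frac1D\sqrt{m/t}$.

> **Algorithm 1.** Start with $G=0$. In each round $t=1,2,\dots$:
>
> 1. Compute the marginals of $w^t$ from $G$ (Lemma 4.1).
> 2. Compute a behavioral strategy $p^t$ from these marginals (Lemma 4.2).
> 3. Play $\pi^t\sim p^t$, observe $\ell^t$, and update $G$ by (6).

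**Theorem 4.3.** *Each round of Algorithm 1 takes time $O\big(m^2+\sum_k\mathsf{FP}(|A(k)|)\big)$. For every $T\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*

$$
\max_{\phi\in\Psi}R^T(\phi)\le2D\sqrt{mT}+D\sqrt{2T\log(1/\delta)}.
$$

*Proof.* The running time follows from the two lemmas, since step 3 costs $O(m^2)$.

Let $X_t=\sum_\phi w^t(\phi)g^t(\phi)$ be the average gain of the agents in round $t$, so that $|X_t|\le D$. Condition on the earlier rounds and on $\ell^t$. Then $w^t$ is fixed and $\pi^t\sim p^t$. With $\phi\sim w^t$ drawn independently, the conditional expectation of $X_t$ is

$$
\sum_{\tau\in\Sigma}\ell^t[\tau]\Big(\mathbb P\big(\tau\in\phi(\pi^t)\big)-\mathbb P(\tau\in\pi^t)\Big)=0
$$

by (7). Thus the $X_t$ are martingale differences.

Next consider the potential

$$
F^t(\eta)=\frac1\eta\log\Big(\frac1{|\Psi|}\sum_{\phi\in\Psi}e^{\eta R^t(\phi)}\Big),\qquad F^0=0.
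$$

The definition of $w^t$ and Hoeffding's lemma give

$$
F^t(\eta_t)-F^{t-1}(\eta_t)=\frac1{\eta_t}\log\sum_\phi w^t(\phi)e^{\eta_tg^t(\phi)}\le X_t+\frac{\eta_tD^2}2.
$$

For $t\ge2$, monotonicity of power means gives $F^{t-1}(\eta_t)\le F^{t-1}(\eta_{t-1})$, so these inequalities telescope. Keeping only the largest term in the sum that defines $F^T$, we obtain

$$
\max_\phi R^T(\phi)-\frac{\log|\Psi|}{\eta_T}\ \le\ F^T(\eta_T)\ \le\ \sum_{t=1}^TX_t+\frac{D^2}2\sum_{t=1}^T\eta_t.
$$

By (4) and $\sum_{t\le T}t^{-1/2}\le2\sqrt T$, it follows that $\max_\phi R^T(\phi)\le2D\sqrt{mT}+\sum_tX_t$. Azuma's inequality completes the proof. ∎

**Remark (unknown range).** In a game, players can read $D$ off their own payoffs, so this remark is not used below. If no bound is known, one can clip as in [9]. Let $D_t$ be the largest range among $\ell^1,\dots,\ell^t$, computed by backward induction, and let $D_0=0$. Use $D_{t-1}$ in place of $D$ in $\eta_t$, and update with $(D_{t-1}/D_t)\ell^t$. While $D_{t-1}=0$, play arbitrarily and leave $G=0$. The rescaled vector has range at most $D_{t-1}$ and the step sizes still decrease, so the proof above applies to the rescaled gains. Rescaling changes a gain by at most $D_t-D_{t-1}$, so the regret bound grows by at most $D$.

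## 5 Convergence to EFCE

Let every player run Algorithm 1 with independent randomness, using the range of their own payoffs in the step size. A player with constant payoffs has zero regret and may play arbitrarily. These dynamics are uncoupled and do not depend on $T$ or $\delta$.

**Theorem 5.1.** *Consider a finite $n$-player extensive-form game with perfect recall, and let $D$ be the difference between its largest and smallest payoffs. Under the dynamics above, each iteration takes the polynomial time stated in Theorem 4.3. For every $T\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$, the empirical frequency of play $\mu^T$ is an $\epsilon$-EFCE with*

$$
\epsilon=D\,\frac{2\sqrt{|\mathcal H|}+\sqrt{2\log(n/\delta)}}{\sqrt T}.
$$

*In particular, the bound (1) holds.*

*Proof.* Given the earlier rounds, the players draw their strategies independently. Each player's utility vector is therefore conditionally independent of that player's own draw. Its range is at most the range of that player's payoffs, which is at most $D$. Apply Theorem 4.3 to each player with failure probability $\delta/n$, use $m\le|\mathcal H|$, and conclude by Proposition 3.2. ∎

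**Corollary 5.2.** *Almost surely, every limit point of $(\mu^T)$ is an EFCE, and the distance from $\mu^T$ to the set of EFCEs tends to zero.*

*Proof.* Apply Theorem 5.1 with $\delta=T^{-2}$ for each $T\ge2$. The resulting errors $\epsilon_T$ tend to zero. By the Borel–Cantelli lemma, almost surely $\mu^T$ is an $\epsilon_T$-EFCE for all large $T$. The left side of (5) is continuous in $\mu$, so every limit point is an EFCE. The claim about distance follows because the set of distributions is compact. ∎
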